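# Galois theory of local discrete subfactors: reduction to compact groups and finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff, Del Vecchio and Giorgetti proved that the intermediate algebras of an irreducible local discrete subfactor $N\subset M$ correspond to the closed subhypergroups of an abstract compact hypergroup $K$. We determine the structure of this correspondence. If $M$ is finitely generated over $N$, then $N\subset F^G\subset F^H=M$, where $G$ is a compact Lie group acting minimally on a factor $F$, and $N\subset F^G$ has finite index and finite depth. Every intermediate algebra then has uniformly bounded index in the fixed point algebra of a closed subgroup. In general, $G$ is compact and $N\subset F^G$ is a limit of finite depth inclusions. We also prove that $K$ satisfies Jewett's support axioms, and that unitary braided tensor categories have polynomial growth.

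## 1. Results

All factors have separable predual. Throughout, $N\subset M$ is an irreducible local discrete type III subfactor, as in [BDG2]. Let $K=K(N\subset M)$ be the set of extreme $N$-bimodular unital completely positive (ucp) maps on $M$, and let $e=\mathrm{id}_M$. For an intermediate von Neumann algebra $P$ put
$$K_P=\{k\in K: k|_P=\mathrm{id}\}.$$

### Previously known results

- For a minimal action of a compact group $G$ on a factor $F$, the algebras between $F^G$ and $F$ correspond to the closed subgroups of $G$ (Izumi–Longo–Popa [ILP, Thm. 3.15]).
- The space $K$ is a compact hypergroup in a sense that omits the support axioms of Dunkl, Jewett and Spector [BDG1]. It is a group if the depth is 2. For an inclusion of the form $F^G\subset F^H$ it is the double coset hypergroup $G/\!\!/H$ [BDG1, Thm. 7.5, §9.2].
- The map $P\mapsto K_P$ is a bijection onto the closed subsets that contain $e$, are stable under convolution and involution, and carry a faithful Haar measure [BDG2, Thm. 5.2]. The finite index case is due to Bischoff [Bi], and the conformal net version is in [BDG3].

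Recent work treats finite analogues for vertex algebras and tensor categories [GR, SY], and commutative algebras in the representation category of a given group [CGG]. To my knowledge, no structure theorem for general $K$ was known.

### New results

Call $M$ *finitely generated* if it is generated by $N$ and finitely many charged fields (see §2). Let $N_0$ be the algebra generated by all intermediate $P$ with $[P:N]<\infty$. A superscript $\circ$ on a group or hypergroup denotes the identity component.

**Theorem A.**

1. There are a factor $F\supset M$, a minimal action of a compact metrizable group $G$ on $F$, and a closed subgroup $H$ with $G=G^\circ H$, such that
$$N_0=F^G,\qquad M=F^H,\qquad K^\circ=K_{N_0}\cong G/\!\!/H .$$
The map $L\mapsto F^L$ is a bijection from the closed subgroups $H\subset L\subset G$ onto the algebras between $N_0$ and $M$.
2. Every intermediate algebra of finite index over $N$ has finite depth over $N$. The algebra $N_0$ is generated by an increasing sequence of such algebras, each globally $K$-invariant.
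3. Suppose $M$ is finitely generated. Then $G$ is a Lie group and $[N_0:N]<\infty$. Every intermediate $P$ is finitely generated, and $P\vee N_0=F^L$ for a closed subgroup $L$ with $[F^L:P]\le [N_0:N]$.
4. $K$ is a hypergroup in the sense of Dunkl–Jewett–Spector [BH]. The map $P\mapsto K_P$ is a bijection onto **all** nonempty closed sets $S\subset K$ such that $\operatorname{supp}(\delta_x*\delta_y)\subset S$ for $x,y\in S$. The Haar measure of $K_P$ is $1/[P:N]$, and $K_P$ is open if and only if $[P:N]<\infty$.

Apart from part 3, the hypotheses are exactly those of [BDG2, Thm. 5.2]. The step $N\subset N_0$ cannot be omitted, since there are local subfactors of index $3+\sqrt3$ [KL]. Finite generation is needed in part 3, as minimal actions of infinite profinite groups show.

The proof also gives a result on *unitary braided tensor categories*, that is, rigid C\*-tensor categories with simple unit and a unitary braiding. These were known to be amenable [LRo].

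**Theorem B.** Let $\mathcal D$ be a unitary braided tensor category.

1. For every object $X$, the sum of $d(a)^2$ over the classes of simple objects $a\prec X^{\otimes n}$ is bounded by a polynomial in $n$.
2. Every connected commutative Q-system in $\mathcal D$ generates a fusion category.
3. If $\mathcal D$ is finitely generated with trivial Müger centre, then the objects $a\otimes\bar a$, with $a$ simple, generate a fusion category.

Finite index inclusions of conformal nets give irreducible local subfactors [BDG3]. They therefore have finite depth, and by [ENO] their index is a cyclotomic integer, without any rationality assumption on the nets.

The main new tools are the norm gap in Lemma 5 and the uniform inequality in Lemma 8.

## 2. Preliminaries

Let $\iota:N\to M$ be the inclusion, $\theta=\bar\iota\iota$ the dual canonical endomorphism, and $E$ the unique normal conditional expectation onto $N$.

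Let $\mathcal C\subset\operatorname{End}(N)$ be a full rigid tensor subcategory with countably many irreducible classes, containing the irreducible summands of $\theta$. It carries a unitary braiding $\varepsilon_{\rho,\sigma}\in\operatorname{Hom}(\rho\sigma,\sigma\rho)$. Write $\omega_{\rho,\sigma}=\varepsilon_{\sigma,\rho}\varepsilon_{\rho,\sigma}$. Standard solutions $r,\bar r$ of the conjugate equations for $\rho$ satisfy $\rho(r^*)\bar r=1$ and $r^*r=\bar r^*\bar r=d(\rho)$.

Put
$$\mathcal M(\rho,\sigma)=\{T\in M:T\rho(n)=\sigma(n)T\ \ \forall n\in N\},\qquad \mathsf H_\rho=\mathcal M(\mathrm{id},\rho).$$
Elements of $\mathsf H_\rho$ are *(charged) fields of degree $\rho$*. Since $N'\cap M=\mathbb C$, the expression $\psi^*\eta$ is an inner product on $\mathsf H_\rho$. Locality means
$$\psi\eta=\varepsilon_{\sigma,\rho}\,\eta\psi\qquad(\psi\in\mathsf H_\rho,\ \eta\in\mathsf H_\sigma).$$

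We use the following known facts.

**(I)** [ILP], [BDG2, §2]. The span of the spaces $N\mathsf H_\rho$ is an ultraweakly dense \*-subalgebra of $M$. For irreducible $\rho$, $\dim\mathsf H_\rho$ is the multiplicity of $\rho$ in $\theta$, and is at most $d(\rho)^2$. Fields of inequivalent irreducible degrees satisfy $E(\psi\eta^*)=0$. Consequently, if $M$ is generated by $N$ and fields with degrees in a full rigid tensor subcategory, then that subcategory contains all irreducible summands of $\theta$.

**(II)** [BDG2, §3]. Each $\tau\in\mathcal C$ has two normal extensions $\alpha_\tau,\tilde\alpha_\tau\in\operatorname{End}(M)$, its $\alpha$-inductions. They satisfy
$$\alpha_\tau(\eta)=\varepsilon_{\sigma,\tau}\eta,\qquad \tilde\alpha_\tau(\eta)=\varepsilon_{\tau,\sigma}^*\eta\qquad(\eta\in\mathsf H_\sigma).$$
Both are multiplicative and functorial in $\tau$. By locality, $\psi x=\alpha_\tau(x)\psi=\tilde\alpha_\tau(x)\psi$ for $\psi\in\mathsf H_\tau$ and $x\in M$.

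Every $T\in\mathcal M(\rho,\sigma)$ equals $\sigma(r^*)(T\bar r)$, where $T\bar r\in\mathsf H_{\sigma\bar\rho}$. Thus $\mathcal M(\rho,\sigma)\cong\mathsf H_{\sigma\bar\rho}$ is finite dimensional, and (II) and naturality give
$$T\alpha_\rho(x)=\alpha_\sigma(x)T,\qquad \alpha_\tau(T)=\varepsilon_{\sigma,\tau}T\varepsilon_{\rho,\tau}^*,\qquad \tilde\alpha_\tau(T)=\varepsilon_{\tau,\sigma}^*T\varepsilon_{\tau,\rho}.\tag{1}$$

**(III)** [BDG1, Thms. 4.34, 4.51]. All $N$-bimodular ucp maps are normal and preserve $E$. The space $K$ is compact metrizable. The map $\nu\mapsto\int k\,d\nu(k)$ is an affine homeomorphism from the probability measures on $K$ onto these maps, and convolution corresponds to composition.

The involution $k\mapsto k^\sharp$ is continuous and is the adjoint in $L^2(M,\varphi)$, for any faithful normal $E$-invariant state $\varphi$. The Haar measure $\mu$ corresponds to $E$ and has full support. With $f(x*y)=\int f\,d(\delta_x*\delta_y)$, we have
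$$\int f(x*y)g(x)\,d\mu(x)=\int f(x)g(x*y^\sharp)\,d\mu(x)\qquad(f,g\in C(K)).\tag{2}$$

**(IV)** [BDG2, Thms. 4.5, 5.2]. For intermediate $P$, both $N\subset P$ and $P\subset M$ are irreducible, local and discrete, and $K_P=K(P\subset M)$. Write $\theta_P$ and $E_P$ for the data of $P\subset M$. The measure $\mu_P$ corresponding to $E_P$ has support $K_P$, and $P$ is the fixed point algebra of $K_P$.

The braiding for $P\subset M$ is as follows. For each irreducible $Y\prec\theta_P$ there are $\rho\in\mathcal C$ and an isometry $t\in\operatorname{Hom}(Y,\alpha_\rho|_P)$. For two such triples the braiding is the unitary
$$\varepsilon^P_{Y,Y'}=(t'Y'(t))^*\,\varepsilon_{\rho,\rho'}\,tY(t').\tag{3}$$
If $u$ is a field of degree $Y$ for $P\subset M$ with $E_P(uu^*)=1$, then $tu\in\mathsf H_\rho$. In particular $t=E_P((tu)u^*)$ intertwines $Y$ with both inductions, so (3) agrees with the formula in [BDG2].

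**Lemma 1.** Let $\nu$ be a probability measure on $K$, let $\phi=\int k\,d\nu$, and let $P$ be the fixed point algebra of $\phi$. Then $\frac1n\sum_{j=1}^n\phi^j\to E_P$ pointwise ultraweakly, and
$$\operatorname{supp}\nu\subset K_P\subset\overline{\textstyle\bigcup_{n\ge1}\operatorname{supp}\nu^{*n}}.$$

*Proof.* The map $\phi$ preserves $\varphi$, so the convergence is the mean ergodic theorem. The second inclusion then follows from (III) and (IV).

Each $k$ is a contraction of $L^2(M,\varphi)$. By strict convexity, $\phi(x)=x$ forces $k(x)=x$ for $\nu$-almost every $k$. By continuity this holds on $\operatorname{supp}\nu$. ∎

## 3. Ordered copies of $M$

The construction in this section is a version of the braided product of extensions [BKLR].

Consider normal unital endomorphisms of $M$ with a common restriction $\lambda$ to $N$. Write $\pi\triangleleft\pi'$ if
$$\pi(\psi)\pi'(\eta)=\lambda(\varepsilon_{\sigma,\rho})\,\pi'(\eta)\pi(\psi)\qquad(\psi\in\mathsf H_\rho,\ \eta\in\mathsf H_\sigma).$$
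Locality gives $\pi\triangleleft\pi$. By (I), the relation $\pi\triangleleft\pi'$ is equivalent to either of the following identities, required for all fields and all $x\in M$:
$$\pi(\psi)\pi'(x)=\pi'(\alpha_\rho(x))\pi(\psi),\qquad \pi'(\eta)\pi(x)=\pi(\tilde\alpha_\sigma(x))\pi'(\eta).\tag{4}$$

A *word of degree $\rho_0$* is a product $y=\pi_1(T_1)\cdots\pi_l(T_l)$ with $T_i\in\mathcal M(\rho_i,\rho_{i-1})$ and $\rho_l=\mathrm{id}$.

**Lemma 2.** Let $y$ be such a word and $\psi\in\mathsf H_\tau$.

- If $\pi\triangleleft\pi_i$ for all $i$, then $\pi(\psi)y=\lambda(\varepsilon_{\rho_0,\tau})\,y\,\pi(\psi)$.
- If $\pi_i\triangleleft\pi$ for all $i$, then $\pi(\psi)y=\lambda(\varepsilon^*_{\tau,\rho_0})\,y\,\pi(\psi)$.

In both cases a word of degree $\mathrm{id}$ commutes with $\pi(M)$.

*Proof.* Move $\pi(\psi)$ past each factor using (4) and (1). The interior braidings cancel. ∎

**Lemma 3.** For $k_1,\dots,k_n\in K$ there are endomorphisms $\pi_0,\dots,\pi_n$ of $M$ agreeing on $N$, and an isometry $v\in M$, such that:

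(a) $\pi_j\triangleleft\pi_i$ whenever $i\le j$;

(b) $\pi_0(x)v=vx$ and $v^*\pi_n(x)v=k_1\circ\cdots\circ k_n(x)$ for $x\in M$;

(c) for $\psi\in\mathsf H_\rho$, $\eta\in\mathsf H_\sigma$ and $T\in\mathcal M(\sigma,\rho)$,
$$\pi_{j-1}(\psi)^*\pi_j(T)\pi_{j-1}(\eta)=\psi^*k_j(T)\eta\in\mathbb C.$$

*Proof.* Call a normal unital homomorphism $\lambda:N\to M$ *admissible* if the ranges of the elements of the spaces $\operatorname{Hom}(\iota\tau,\lambda)$, $\tau\in\mathcal C$, are total.

In that case, polar decomposition and a maximality argument give partial isometries $S_i\in\operatorname{Hom}(\iota\tau_i,\lambda)$ with $\sum S_iS_i^*=1$. Put $\hat\lambda(x)=\sum S_i\alpha_{\tau_i}(x)S_i^*$. By (1),
$$\hat\lambda(x)S=S\alpha_\tau(x)\qquad\text{for all }S\in\operatorname{Hom}(\iota\tau,\lambda).$$
Hence $\hat\lambda$ is a normal endomorphism extending $\lambda$.

*Every normal extension $\beta$ of $\lambda$ satisfies $\beta\triangleleft\hat\lambda$.* Indeed, for $\psi\in\mathsf H_\rho$ we have $\beta(\psi^*)S\in\operatorname{Hom}(\iota\tau\rho,\lambda)$. Therefore
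$$\hat\lambda(x)\beta(\psi^*)S=\beta(\psi^*)S\alpha_\tau\alpha_\rho(x)=\beta(\psi^*)\hat\lambda(\alpha_\rho(x))S,$$
which gives (4).

Now let $k\in K$. Since $M$ is of type III, $k$ has a minimal Stinespring form $k=v^*\beta(\cdot)v$, with $\beta\in\operatorname{End}(M)$ and $v\in M$ an isometry (see [Lo]). Bimodularity gives $\beta(n)v=vn$ for $n\in N$.

If $q\in\beta(M)'\cap M$ is a projection, then $s=v^*qv$ is a scalar. Extremality gives $v^*q\beta(\cdot)v=sk$, and minimality gives $q=s$. Thus $\beta(M)'\cap M=\mathbb C$.

The intertwiners $\beta(\psi^*)v$ have total ranges, so $\beta\iota$ is admissible. Put $\beta'=\widehat{\beta\iota}$. Then $\beta\triangleleft\beta'$ and $\beta'(x)v=vx$. By Lemma 2, the element $\beta'(\psi)^*\beta(T)\beta'(\eta)$ is a scalar. Compressing by $v$ gives
$$\beta'(\psi)^*\beta(T)\beta'(\eta)=\psi^*k(T)\eta.\tag{5}$$

Let $\lambda$ be admissible, $S\in\operatorname{Hom}(\iota\tau,\lambda)$ and $S'\in\operatorname{Hom}(\iota\tau',\beta\iota)$. Then $\beta(S)S'\in\operatorname{Hom}(\iota\tau'\tau,\beta\lambda)$. It follows that $\beta\lambda$ is admissible and that
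$$\widehat{\beta\lambda}(x)\,\beta(S)=\beta(S)\,\beta'\alpha_\tau(x),\qquad \beta\hat\lambda(x)\,\beta(S)=\beta(S)\,\beta\alpha_\tau(x).$$
By (1), replacing $(\beta',\beta)$ by $(\beta'\alpha_\tau,\beta\alpha_\tau)$ does not change the left side of (5). The ranges of the $\beta(S)$ are total. So (5) also holds for the pair $(\widehat{\beta\lambda},\beta\hat\lambda)$.

Finally, let $(\beta_j,v_j)$ belong to $k_j$, and put
$$\lambda_j=\beta_{j+1}\cdots\beta_n\iota,\qquad \pi_j=\beta_1\cdots\beta_j\hat\lambda_j,\qquad v=\beta_1\cdots\beta_{n-1}(v_n)\cdots\beta_1(v_2)\,v_1.$$
Property (a) holds because $\beta_{i+1}\cdots\beta_j\hat\lambda_j$ extends $\lambda_i$. Property (b) holds because $v\in\operatorname{Hom}(\iota,\lambda_0)$ and $\hat\lambda_n=\mathrm{id}$. Property (c) follows from the previous paragraph. ∎

Taking $\eta=1$ and $T=\psi$ in (c) gives
$$\|\pi_j(\psi)-\pi_{j-1}(\psi)\|^2=2\psi^*\psi-2\operatorname{Re}\psi^*k_j(\psi).\tag{6}$$
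The right side is a continuous function of $k_j$ that vanishes at $e$.

**Lemma 4.** For intermediate $P$ the following are equivalent: $[P:N]<\infty$; $K_P$ is open; $\mu(K_P)>0$. Moreover $\mu(K_P)=1/[P:N]$.

*Proof.* Nonempty open sets have positive measure. If $\mu(K_P)>0$, then $E(x)=\int k(x)\,d\mu\ge\mu(K_P)x$ for $x\in P_+$. By the Pimsner–Popa characterization of the index [Ko], $[P:N]<\infty$.

Suppose $[P:N]<\infty$. Choose a finite Pimsner–Popa basis of fields $\psi_i\in P$ with $\psi_1=1$. Thus $x=\sum\psi_i^*E(\psi_ix)$ on $P$, and $\sum\psi_i^*\psi_i=[P:N]$.

Apply Lemma 3 to a single $k$. The element $h=\sum\pi_0(\psi_i)^*\pi_1(\psi_i)$ is the scalar $\sum\psi_i^*k(\psi_i)$. For $x\in P$,
$$\pi_0(x)h=\sum_{i,l}\pi_0(\psi_l^*)\,\pi_1\big(E(\psi_lx\psi_i^*)\psi_i\big)=h\,\pi_1(x).$$
If $h\ne0$, then (b) gives $k\in K_P$. Hence
$$\sum_i\psi_i^*k(\psi_i)=[P:N]\,1_{K_P}(k).\tag{7}$$
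The left side is continuous and has integral $1$ with respect to $\mu$. ∎

## 4. The rigidity argument

Suppose $M$ is finitely generated. Enlarge the finite set of generating fields by their conjugates $\psi_i^*\bar r_i$, and take the direct sum using Cuntz isometries in $N$. This gives one field $\psi\in\mathsf H_\rho$ that generates $M$ over $N$ and satisfies $\psi^*\in N\psi$. The algebra generated by $N$ and $\psi$ is then a dense \*-subalgebra.

**Lemma 5.** There is $\delta>0$ with the following property. If
$$\pi\triangleleft\chi,\qquad \chi\triangleleft\pi',\qquad \pi\triangleleft\pi',\qquad \|\pi(\psi)-\pi'(\psi)\|<\delta,$$
then also $\chi\triangleleft\pi$.

*Proof.* Put $\varepsilon=\varepsilon_{\rho,\rho}$ and $T=(\varepsilon^*-\varepsilon)\psi\in\mathcal M(\rho,\rho^2)$. Let $p$ be the support of $T^*T$ in the finite-dimensional C\*-algebra $\mathcal M(\rho,\rho)$. Choose $\delta>0$ with $T^*T\ge4\delta^2p$. This choice does not depend on $\pi,\pi',\chi$.

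Put $y=\pi(p)\chi(\psi)$ and $\Delta=\pi(\psi)-\pi'(\psi)$. Since $y$ is a word of degree $\rho$, Lemma 2 gives
$$\pi(\psi)y=\lambda(\varepsilon)\,y\,\pi(\psi),\qquad \pi'(\psi)y=\lambda(\varepsilon^*)\,y\,\pi'(\psi).$$
Therefore $\pi(T)y=y\Delta-\lambda(\varepsilon)\Delta y$. As $\pi(p)y=y$, we obtain
$$2\delta\|y\|\le\|\pi(T)y\|\le2\|\Delta\|\,\|y\|.$$
So $y=0$, and hence $\pi(T)\chi(\psi)=0$. Together with $\pi\triangleleft\chi$, this gives
$$\chi(\psi)\pi(\psi)=\lambda(\varepsilon^*)\pi(\psi)\chi(\psi)=\lambda(\varepsilon)\pi(\psi)\chi(\psi).$$

The identity $\chi(\psi)\pi(x)=\pi(\alpha_\rho(x))\chi(\psi)$ thus holds for $x=\psi$ and for $x\in N$, hence for all $x\in M$. Applied to $\eta\in\mathsf H_\sigma$, it says that
$$\pi(\eta)\chi(x)=\chi(\tilde\alpha_\sigma(x))\pi(\eta)$$
holds for $x=\psi$. This identity extends to all $x$ in the same way. By (4), $\chi\triangleleft\pi$. ∎

**Proposition 6.** If $M$ is finitely generated, there is an intermediate $P$ with $[P:N]<\infty$ such that the braiding of $P\subset M$ is symmetric. Moreover, for $(Y,\rho,t)$ as in (IV),
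$$\omega_{\sigma,\rho}\,\eta t=\eta t\qquad(\sigma\in\mathcal C,\ \eta\in\mathsf H_\sigma).\tag{8}$$

*Proof.* Let $U$ be the open neighbourhood of $e$ on which the right side of (6), for the generator $\psi$, is less than $\delta^2$. Apply Lemma 3 to $k_1,\dots,k_n\in U$.

We claim that $\pi_0\triangleleft\pi_j$ for all $j$. This is true for $j=0$. If $\pi_0\triangleleft\pi_{j-1}$, then Lemma 5 applies to $(\pi,\chi,\pi')=(\pi_j,\pi_0,\pi_{j-1})$ and gives $\pi_0\triangleleft\pi_j$.

Thus both $\pi_n\triangleleft\pi_0$ and $\pi_0\triangleleft\pi_n$ hold. Consequently
$$\pi_n\big((1-\omega_{\sigma,\tau})\eta\big)\,\pi_0(\eta')=0\qquad(\eta\in\mathsf H_\sigma,\ \eta'\in\mathsf H_\tau).$$
Multiply by $v^*\pi_n(x)$ on the left and by $v$ on the right. For $\phi=k_1\circ\cdots\circ k_n$ we get
$$\phi\big(x(1-\omega_{\sigma,\tau})\eta\big)\,\eta'=0\qquad(x\in M).\tag{9}$$
This condition on $\phi$ is linear and pointwise ultraweakly closed.

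Apply Lemma 1 to the normalized restriction of $\mu$ to $U$. The resulting $P$ satisfies $U\subset K_P$, so $[P:N]<\infty$ by Lemma 4. Moreover $E_P$ satisfies (9).

Take $\eta'=tu$, with $u$ as in (IV). Multiplying (9) by $u^*$ and applying $E_P$ gives $E_P(x(1-\omega_{\sigma,\rho})\eta t)=0$ for all $x$. Faithfulness of $E_P$ yields (8).

Now take $\eta=t'u'$ in (8) and remove $u'$ in the same way. This gives $\omega_{\rho',\rho}\,t'Y'(t)=t'Y'(t)$. Since the compression (3) is unitary,
$$\varepsilon_{\rho,\rho'}\,tY(t')=t'Y'(t)\,\varepsilon^P_{Y,Y'},$$
and likewise with the two triples interchanged. Hence $\varepsilon^P_{Y,Y'}\varepsilon^P_{Y',Y}=1$. This identity passes to sums, products and subobjects, so the braiding is symmetric. ∎

The symmetric case follows from Doplicher–Roberts theory; compare [CDR, Ca] and [BDG1, §9]. We include the argument.

**Lemma 7.** Let $P\subset M$ be irreducible, local and discrete. Suppose the braiding is symmetric on the category $\mathcal E$ generated by the irreducible summands of $\theta_P$. Then $\mathcal E\simeq\operatorname{Rep}G$ for a compact metrizable group $G$. This group acts minimally on a factor $F\supset M$, with $P=F^G$ and $M=F^H$ for a closed subgroup $H$. If $M$ is finitely generated over $P$, then $G$ is a Lie group.

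*Proof.* By [DR1], $\mathcal E\simeq\operatorname{Rep}(G,z)$, where the central element $z$, with $z^2=1$, defines the parity. Let $u\ne0$ be a field of irreducible degree $Y$. By locality, $u^n\ne0$ is fixed by all permutations. So no symmetric power of $Y$ vanishes, and $Y$ is even. Hence $z=1$.

The crossed product $F$ of $P$ by $\mathcal E$ [Ro, DR2] carries a minimal $G$-action with $F^G=P$. For $Y\in\mathcal E$, its space $V_Y$ of fields of degree $Y$ has an orthonormal basis $\zeta_j$ with $\sum\zeta_j\zeta_j^*=1$. These fields satisfy the locality relation.

The homomorphism $\theta_P:P\to F$ is therefore a multiple of the inclusion. Since $\theta_P$ extends to a homomorphism $M\to P$, we obtain a normal unital homomorphism $\beta:M\to F\,\bar\otimes\,B(\mathcal K)$, for some Hilbert space $\mathcal K$, with $\beta(p)=p\otimes1$ on $P$.

Let $u\in M$ and $\zeta\in F$ be fields of degree $Y$. As $P'\cap F=\mathbb C$, we can write $(\zeta^*\otimes1)\beta(u)=1\otimes c(\zeta,u)$. Then $\beta(u)=\sum\zeta_j\otimes c(\zeta_j,u)$. Locality of both inclusions gives
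$$c(\zeta,u)c(\zeta',u')=c(\zeta\zeta',uu')=c(\zeta'\zeta,u'u)=c(\zeta',u')c(\zeta,u).$$
The span of the operators $c(\zeta,u)$ is self-adjoint, because $u^*=r^*(u^*\bar r)$ and $r^*V_{\bar Y}V_Y\subset\mathbb C$. So they generate a commutative unital C\*-algebra.

Compose $\beta$ with a character of this algebra in the second factor. This maps the dense \*-algebra of (I) homomorphically into $F$, fixing $P$ and preserving degrees. It therefore intertwines the expectations onto $P$, and extends to a normal embedding $M\subset F$. By [ILP, Thm. 3.15], $M=F^H$.

In the finitely generated case, $\mathcal E$ has a single generator by (I). Then $G$ has a faithful finite-dimensional representation and is a Lie group. ∎

## 5. Proof of Theorem B

In each part we may assume that $\mathcal D$ is generated by a self-conjugate object $X$. In part 1, replace $X$ by $X\oplus\bar X$. In part 2, take $X$ to be the Q-system.

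Realize $\mathcal D$ as a full subcategory of $\operatorname{End}(R)$ for a type III factor $R$, using [BHP] and tensoring with a type III factor. Let $j:R\to R^{\rm op}$ be the canonical antilinear isomorphism, and put $a^{\rm op}=jaj^{-1}$.

In this section $N=R\,\bar\otimes\,R^{\rm op}\subset M$ is the Longo–Rehren inclusion ([LRe]; see [Ma] for infinitely many sectors). It is irreducible and discrete, with $\theta=\bigoplus_{a\text{ simple}}a\otimes a^{\rm op}$. It has nonzero fields $\psi_a$ of degree $a\otimes a^{\rm op}$, for all $a\in\mathcal D$, such that
$$\psi_{\rm id}=1,\qquad\psi_a\psi_b=\psi_{ab},\qquad(T\otimes1)\psi_a=(1\otimes j(T^*))\psi_b\quad(T\in\operatorname{Hom}(a,b)).\tag{10}$$
For simple $a$, $\psi_a$ is $d(a)^{1/2}$ times the usual generating isometry. For a decomposition $a=\bigoplus a_i$ with isometries $T_i$, one puts $\psi_a=\sum(T_i\otimes j(T_i))\psi_{a_i}$.

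Let $\mathcal C$ be generated by all $a\otimes b^{\rm op}$, with braiding $\varepsilon\otimes j(\varepsilon)$. By (10), the inclusion is local, and $\psi_a\in N\psi_X^n$ for $a\prec X^n$. So $M$ is finitely generated. Let $P,\mathcal E,F,G$ be given by Proposition 6 and Lemma 7.

**Part 1.** The element $\psi_X$ is also a field for $P\subset M$, of degree $\alpha_{X\otimes X^{\rm op}}|_P$. Discard the irreducible summands of this degree that do not occur in $\theta_P$. This shows that $\psi_X\in Pu$ for a field $u$ of some degree $Y\in\mathcal E$.

Let $a\prec X^n$ be simple, and let $\iota_0:N\to P$ be the inclusion. Then $\psi_a\in Pu^n$, so $E_P(\psi_a(u^n)^*)$ is a nonzero element of $\operatorname{Hom}(Y^n\iota_0,\iota_0(a\otimes a^{\rm op}))$. By Frobenius reciprocity, $a\otimes a^{\rm op}\prec\bar\iota_0Z\iota_0$ for some irreducible $Z\prec Y^n$. Summing over irreducible classes gives
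$$\sum_{a\prec X^n}d(a)^2\le[P:N]\sum_{Z\prec Y^n}d(Z)\le[P:N]\,(n+1)^{d(Y)^2}.$$
For the last inequality, regard $Y$ as a representation of $G$. Then $\sum_{Z\prec Y^n} d(Z)^2$ is the dimension of the space of matrix coefficients of $Y^{\otimes n}$. That space is spanned by the monomials of degree $n$ in $d(Y)^2$ functions.

**Part 2.** Let the Q-system be $(X,w,m)$, with $w\in\operatorname{Hom}(\mathrm{id},X)$ and $m\in\operatorname{Hom}(X,X^2)$. Its relations are
$$w^*m=X(w^*)m=1,\qquad mm=X(m)m,\qquad mm^*=m^*X(m)=X(m^*)m,$$
together with $m^*m=c$ for a scalar $c>0$, and $m^*\varepsilon_{X,X}=m^*$. For $s=w^*m^*$ they give $sX(m)=m^*=X(s)m$.

Apply Lemma 3 to a single $k\in K$, and put
$$B=\pi_1(\psi_X),\qquad B'=\pi_0(\psi_X),\qquad\Delta=B-B'.$$
For $T\in R$, abbreviate $\lambda(T\otimes1)$ to $T$ and $\lambda(1\otimes j(T))$ to $T^\flat$.

On the elements $a$ satisfying $aT=X(T)a$ for all $T\in R$, the product $a\star b=m^*ab$ is associative. By (10),
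$$B\star B=m^\flat B,\qquad (w^*)^\flat B=w,\qquad BT^\flat=X(T)^\flat B,$$
and the same identities hold for $B'$.

Put $q=s^\flat(B'\star B)$. Then
$$q\star B=(sX(m))^\flat(B'\star B)=(X(s)m)^\flat(B'\star B)=B'\star q.$$
The element $q$ is a word of degree $X\otimes\mathrm{id}$. By Lemma 2, $Bq=\varepsilon_{X,X}\,qB$, so $B\star q=q\star B$ by commutativity. Hence $\Delta\star q=0$.

On the other hand, $s^\flat(B\star B)=cw$, so $q=cw-s^\flat(\Delta\star B)$. Also $\Delta\star w=\Delta$. Therefore
$$c\,\Delta=\Delta\star\big(s^\flat(\Delta\star B)\big).$$
It follows that $\|\Delta\|\le C\|\Delta\|^2$, with $C$ independent of $k$.

By (6), $\Delta=0$ for all $k$ near $e$. For such $k$ we have $\pi_0=\pi_1$, hence $k=e$. Thus $K_M=\{e\}$ is open, and $[M:N]<\infty$ by Lemma 4. So $\mathcal D$ has finitely many simple classes.

**Part 3.** Let $b$ be simple. From $\mathcal M(\rho,\sigma)\cong\mathsf H_{\sigma\bar\rho}$ we see that $\iota(\bar b\otimes\mathrm{id})$ and $\iota(\mathrm{id}\otimes b^{\rm op})$ are irreducible and equivalent. Hence every $\iota\rho$ is a sum of irreducibles $\iota\tau$, with $\tau=z\otimes\mathrm{id}$ and $z$ simple.

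Take $(Y,\rho,t)$ as in (IV). Let $T\in\mathcal M(\tau,\rho)$ be an isometry with $\tau$ of this form and $TT^*\le tt^*$. For $\eta\in\mathsf H_\sigma$, (II) and (1) give
$$\eta T=\varepsilon_{\rho,\sigma}T\varepsilon_{\tau,\sigma}^*\eta=\varepsilon_{\sigma,\rho}^*T\varepsilon_{\sigma,\tau}\eta.$$
By (8), $\omega_{\sigma,\rho}\eta T=\eta T$. Comparing the two expressions gives $\omega_{\sigma,\tau}\eta=\eta$.

Take $\eta=\psi_a$ with $a$ simple, multiply by $\psi_a^*$ and apply $E$. This gives $\omega_{a,z}=1$ for all $a$. Since the Müger centre is trivial, $z\cong\mathrm{id}$.

Thus $tt^*=\sum T_iT_i^*$ with isometries $T_i\in\mathsf H_\rho$. The elements $t^*T_i\in M$ are fields of degree $Y$ whose range projections sum to $1$, so they span $V_Y$. Since $P$ and these $G$-invariant spaces generate $M$, the algebra $M$ is $G$-invariant.

For simple $a$, the group $G$ acts on the line $\mathbb C\psi_a$ by a character $\chi_a$. By (10), $\chi_{a'}=\chi_a\chi_b$ for every simple $a'\prec ab$. Consequently $\psi_{a'}\in M^G=P$ for every simple $a'$ in the category generated by the objects $a\bar a$. Since $[P:N]<\infty$, there are only finitely many such classes. ∎

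## 6. The support axioms

We return to an arbitrary $N\subset M$, and write $x*z$ for $\delta_x*\delta_z$.

For $\psi,\eta\in\mathsf H_\rho$ put $f_{\psi,\eta}(k)=\psi^*k(\eta)$, and call this function a *coefficient of degree $\rho$*. Lemma 3(c) with $n=1$ gives $f_{\psi,\eta}(k)=\pi_0(\psi)^*\pi_1(\eta)$, and hence
$$f_{\psi,\eta}f_{\psi',\eta'}=f_{\psi\psi',\eta\eta'},\qquad|f_{\psi,\eta}(k)|^2=\psi^*k(\eta\eta^*)\psi.\tag{11}$$
Sums of coefficients are coefficients, by taking direct sums of degrees. Also $\overline{f_{\psi,\eta}(k)}=r^*k(\eta^*\bar r)\psi$ is a linear functional of $k(\eta^*\bar r)\in\mathsf H_{\bar\rho}$, so it is a coefficient. Coefficients separate points by (I). They are therefore dense in $C(K)$.

**Lemma 8.** For every coefficient $f$ of degree $\rho$ and all $x,z\in K$,
$$\sup_{\operatorname{supp}(x*z)}|f|^2\le d(\rho)^2\int|f|^2\,d(x*z).$$

*Proof.* Let $f=f_{\psi,\eta}$ and $d=d(\rho)$. Apply Lemma 3 to $(k_1,k_2)=(x,z)$, and put $A=\pi_0(\psi)^*\pi_2(\eta)$.

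By Lemma 2, $A$ commutes with $\pi_0(M)$ and $\pi_2(M)$. So $A^l=\pi_0(\psi^l)^*\pi_2(\eta^l)$. By Lemma 3(b) and (11), $v^*A^l(A^l)^*v=\int|f|^{2l}d(x*z)$. Letting $l\to\infty$ gives
$$\sup_{\operatorname{supp}(x*z)}|f|\le\|A\|.\tag{12}$$

For $\kappa>0$ put $b=(z(\eta\eta^*)+\kappa)^{-1/2}\in\mathcal M(\rho,\rho)$ and $a=\pi_1(b)\pi_2(\eta)$. Then $a^*=\lambda(r^*)a^*\lambda(\bar r)$. Lemma 3(c), applied to the field $b\bar r$, gives
$$\|a^*\lambda(\bar r)\|^2=\bar r^*b\,z(\eta\eta^*)\,b\bar r\le d.$$
So $\|a\|\le d$. Letting $\kappa\to0$ in $aa^*\le d^2$, we obtain $\pi_2(\eta\eta^*)\le d^2\,\pi_1(z(\eta\eta^*))$.

Using Lemma 3(c) and (11) once more,
$$AA^*\le d^2\,\pi_0(\psi)^*\pi_1(z(\eta\eta^*))\pi_0(\psi)=d^2\,\psi^*x(z(\eta\eta^*))\psi=d^2\!\int|f|^2d(x*z).$$
Combine this with (12). ∎

Given (III), the next proposition supplies the two remaining Dunkl–Jewett–Spector axioms.

**Proposition 9.**

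(i) The map $(x,z)\mapsto\operatorname{supp}(x*z)$ is continuous for the Hausdorff metric.

(ii) $e\in\operatorname{supp}(x*z)$ if and only if $z=x^\sharp$.

*Proof.* (i) Let $x_i\to x$ and $z_i\to z$. Then $x_i*z_i\to x*z$ weakly. So every point of $\operatorname{supp}(x*z)$ is a limit of points of $\operatorname{supp}(x_i*z_i)$.

Conversely, suppose $w_i\in\operatorname{supp}(x_i*z_i)$ and $w_i\to w$. Let $f$ be a coefficient of degree $\rho$. Decompose $\rho^l$ into irreducibles and expand the first argument in bases of the spaces $\mathsf H_a$. This exhibits $f^l$ as a coefficient of degree
$$\rho_l=\bigoplus_{a\prec\rho^l}(\dim\mathsf H_a)\,a,$$
where the sum runs over irreducible classes. By (I) and Theorem B(1), $d(\rho_l)$ grows at most polynomially.

Apply Lemma 8 to $f^l$ and let $i\to\infty$. This gives
$$|f(w)|^l\le d(\rho_l)\sup_{\operatorname{supp}(x*z)}|f|^l.$$
Taking $l$-th roots and letting $l\to\infty$, we find $|f(w)|\le\sup_{\operatorname{supp}(x*z)}|f|$. Since coefficients are dense in $C(K)$, it follows that $w\in\operatorname{supp}(x*z)$.

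(ii) Suppose $e\in\operatorname{supp}(x*z)$, and take $\pi_0,\pi_1,\pi_2$ as in Lemma 8. Let $\eta\in\mathsf H_\rho$ be an isometry. Inequality (12) for the coefficient $1+f_{\eta,\eta}$ gives $\|1+\pi_0(\eta)^*\pi_2(\eta)\|\ge2$.

Hence there are unit vectors $\xi_i$ with $(\pi_0(\eta)-\pi_2(\eta))\xi_i\to0$. Multiply by $\pi_1(\psi)^*$ for $\psi\in\mathsf H_\rho$. Lemma 3(c) then gives
$$\psi^*z(\eta)=x(\psi)^*\eta=\psi^*x^\sharp(\eta).$$
So $z$ and $x^\sharp$ agree on all fields, and $z=x^\sharp$.

Finally, suppose $e\notin\operatorname{supp}(x*x^\sharp)$. By (i), there are neighbourhoods $V\ni x$ and $W\ni e$ such that $\operatorname{supp}(y'*y^\sharp)\cap W=\emptyset$ for all $y,y'\in V$. Choose continuous $g,h\ge0$, supported in $W$ and $V$ respectively, with $g(e)>0$ and $h\neq0$. By (2),
$$0=\iint g(y'*y^\sharp)h(y')h(y)\,d\mu(y')\,d\mu(y)=\int g(k)\Big(\int h(k*y)h(y)\,d\mu(y)\Big)d\mu(k).$$
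The inner integral is nonnegative, continuous in $k$, and positive at $e$. This contradicts the full support of $\mu$. ∎

## 7. Proof of Theorem A

**Part 4.** The hypergroup axioms are Proposition 9, and the index statements are Lemma 4. By (IV), the map $P\mapsto K_P$ is injective and each $K_P$ is closed and stable under convolution.

Conversely, let $S$ be nonempty, closed and stable under convolution. Apply Lemma 1 to a probability measure with support $S$. This gives an intermediate $P$ with $S\subset K_P\subset S$.

**Part 2.** If $[P:N]<\infty$, locality of $N\subset P$ says that its Q-system is commutative. So $N\subset P$ has finite depth by Theorem B(2).

Since $\mathcal C$ is braided, any two fusion subcategories generate a fusion subcategory. There is therefore an increasing sequence of fusion subcategories $\mathcal C_n$ that eventually contains each fusion subcategory. Let $P_n$ be the ultraweakly closed span of the $N\mathsf H_\rho$ with $\rho\in\mathcal C_n$. It is a $K$-invariant intermediate algebra, and has finite index by (I). Every $P$ of finite index lies in some $P_n$. So the $P_n$ generate $N_0$.

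**Part 1.** By Lemma 4, $K_{N_0}$ is an intersection of clopen sets containing $e$. Thus $K^\circ\subset K_{N_0}$.

For the converse we adapt van Dantzig's argument for groups. Let $V\ni e$ be clopen. By Proposition 9(i) and compactness, there is an open $U$ with $e\in U\subset V$ such that $\operatorname{supp}(k*y)\subset V$ for all $k\in U$ and $y\in V$.

Lemma 1, applied to the normalized restriction of $\mu$ to $U$, gives $P$ with $U\subset K_P\subset V$. Then $[P:N]<\infty$, so $K_{N_0}\subset V$. In a compact Hausdorff space, the component of a point is the intersection of its clopen neighbourhoods. Hence $K_{N_0}=K^\circ$.

The hypergroup of $N_0\subset M$ is therefore connected. By Lemma 4, no intermediate algebra other than $N_0$ has finite index over $N_0$.

Let $Y,Y'\prec\theta_{N_0}$ be irreducible, and let $Q$ be generated by $N_0$ and the fields of these two degrees. Proposition 6 applied to $N_0\subset Q$ must return $P=N_0$. So $Y$ and $Y'$ have trivial double braiding. Thus the braiding of $N_0\subset M$ is symmetric, and Lemma 7 provides $F$, $G$ and $H$.

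The identification $K_{N_0}\cong G/\!\!/H$ is [BDG1, §9.2], and the correspondence with subgroups is [ILP, Thm. 3.15]. If $L\supset H$ is an open subgroup, then $F^L$ has finite index over $N_0$, so $L=G$. Since $G^\circ H$ is an intersection of open subgroups, $G=G^\circ H$.

**Part 3.** The algebra $M$ is also finitely generated over each intermediate algebra, by (II). In particular $G$ is a Lie group, by Lemma 7.

Proposition 6 and Lemma 7, applied to $N\subset M$, show that $K$ has an open subhypergroup that is a double coset space of a compact Lie group. Such a space has finitely many components. So $K^\circ=K_{N_0}$ is open, and $[N_0:N]<\infty$.

Let $P$ be any intermediate algebra. By part 1, $P\vee N_0=F^L$ for some $L$. Integrate (7), written for $N_0$, against $\mu_P$. Since $K_{F^L}=K_P\cap K_{N_0}$, we get
$$[N_0:N]\,\mu_P(K_{F^L})=\sum_i\psi_i^*E_P(\psi_i)=\sum_iE_P(\psi_i)^*E_P(\psi_i)\ge1.$$
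The second equality holds because each summand is a scalar and so is fixed by $E_P$. The inequality holds because $\psi_1=1$. Lemma 4 for $P\subset M$ now gives $[F^L:P]\le[N_0:N]$.

Finally, let $P_1\subset P_2\subset\cdots$ be intermediate algebras. The corresponding closed subgroups $L_i$ of the compact Lie group $G$ decrease, so they are eventually equal to some $L$. From then on, the finite index $[F^L:P_i]$ drops by a factor of at least $2$ at each proper inclusion. So the chain stabilizes. Every intermediate algebra is generated by $N$ and countably many fields, and is therefore finitely generated. ∎
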